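\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\indi}{\mathbf 1}
\newcommand{\im}{\mathrm i}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\FT}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
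\newtheorem{rem}[defin]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of homomorphisms of $SG$-algebras]{$SG$-classes, Scattering Manifolds and the Rigidity of Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Theorems of Duistermaat--Singer type identify the order-preserving isomorphisms of an algebra of pseudo-differential operators as conjugations by Fourier Integral Operators. For the classical $SG$-algebra on $\R^n$ such a theorem is due to Contini.

We show that bijectivity need not be assumed. Every unital order-preserving homomorphism between the algebras of two scattering manifolds is an isomorphism, given by conjugation with an invertible Fourier Integral Operator. With no assumption on orders or continuity, the same holds for every injective unital endomorphism and for every surjective homomorphism, where now the two filtrations may be exchanged. In particular, the $SG$-algebra is not isomorphic to any proper unital subalgebra of itself, and all its continuous unital endomorphisms are automorphisms.

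\tableofcontents

\section{Introduction}

By Egorov's theorem, conjugation with an invertible Fourier Integral Operator (FIO) preserves the algebra of classical pseudo-differential operators and its filtration by order. Duistermaat and Singer \cite{DS} proved that there are no other order-preserving isomorphisms, under a cohomological assumption which Mathai and Melrose \cite{MM} later removed on compact manifolds. A semiclassical version is due to Christianson \cite{Ch}. In the complex analytic setting, automorphisms of the sheaf of microdifferential operators are known to preserve the order automatically \cite[Lemma 4.2.1]{DP}.

On non-compact spaces one also wants to control the behaviour at spatial infinity. The $SG$-calculus of Parenti \cite{Pa} does so on $\R^n$ by means of a second filtration. Melrose's scattering calculus \cite{Me1,Me2} extends it to manifolds with conic ends. Contini \cite{Co} showed that an automorphism of the classical $SG$-algebra $LG(\R^n)$ which preserves both filtrations is conjugation with an invertible FIO of the kind studied by Coriasco \cite{Cor} and Andrews \cite{An}. He also stated the expectation that this should persist on scattering manifolds, where Lagrangian distributions are available \cite{MZ,CDS} but the calculus of FIOs needed for his proof was not.

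All these results start from a bijection. The inverse map is what makes the induced map on maximal ideals a diffeomorphism, and it is what allows one to realise the isomorphism on the underlying function space. For a homomorphism neither step is available: orders may be multiplied, the phase space may be collapsed or covered several times, and the representation on functions may have multiplicity. For differential operators with polynomial coefficients, the question whether endomorphisms are automatically bijective goes back to Dixmier \cite{Di}. In high enough dimension the answer is now known to be negative; see \cite[Appendix B]{Lo} for an explicit example.

We prove that the scattering algebras $\Psi(X)$ are rigid in this stronger sense. Our main result, Theorem \ref{main}, states that a unital homomorphism $\tau\colon\Psi(X)\to\Psi(Y)$ is bijective, and is conjugation with an invertible FIO, in each of the following cases:
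\begin{itemize}
\item[(a)] $\tau$ is order-preserving;
\item[(b)] $\tau$ is injective and $Y$ has no more ends than $X$, for instance $Y=X$;
\item[(c)] $\tau$ is surjective.
\end{itemize}
Neither continuity nor equality of the dimensions is assumed. In (b), injectivity may be replaced by continuity or by compatibility with adjoints. The setting of \cite{Co} is that of $\R^n$ with (a), (b) and (c) imposed together. We do not settle whether every unital endomorphism is an automorphism. We show that an exception would have to be discontinuous and would send every operator of order zero to a scalar plus a compact operator.

The paper is organised as follows. Section \ref{sec:calc} recalls the scattering calculus, determines its invertible elements and fixes the class of FIOs. Section \ref{sec:geom} contains two local results on the singular symplectic structure at infinity. The first adapts \cite[Proposition 25.3.3]{Ho} to the corner, and the second produces logarithmic terms in the way familiar from \cite{DS,MM}.

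Section \ref{sec:hom} treats homomorphisms. We attach to $\tau$ a map $\chi$ between the phase spaces at infinity and a multiplicity $r$. The case $r=0$ is handled by gliding hump arguments in the tradition of Bade and Curtis \cite{BC} and Johnson \cite{Jo}. For $r\ge1$, the index theorem and the exactness of the symplectic form force $\chi$ to be an $r$-sheeted canonical covering. Keldysh's completeness theorem then takes the place of surjectivity in Eidelheit's construction \cite{Ei} with operators of rank one, which was brought to this subject in \cite{DS}. It yields $r$ independent intertwining operators. Their kernels solve a scalar system of first order, and from this we read off both that they are FIOs and that $r=1$. No composition calculus for FIOs is needed, and the main theorem of \cite{Co} is not used.

\section{The scattering calculus}\label{sec:calc}

\subsection{Symbols and operators}

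Throughout, $X$ and $Y$ are compact connected manifolds with boundary, of dimensions $n\ge1$ and $m\ge1$. The boundary may be empty, but we exclude the circle. We write $b(X)$ for the number of \emph{ends}, that is, of components of $\partial X$. The radial compactification of $\R^n$ is denoted by $\B^n$.

Let $M_X={}^{sc}\overline T{}^*X$ be the fibrewise compactified scattering cotangent bundle, with projection $\pi$ to $X$. Thus $M_{\B^n}=\B^n\times\B^n$. Its boundary $\Wcal_X$ is a closed, connected, oriented topological manifold of dimension $2n-1$. We call the connected boundary hypersurfaces of $M_X$ \emph{faces} and denote the set of faces by $\Hcal_X$. There is one \emph{$e$-face} over each end. The \emph{$\psi$-faces} lie at fibre infinity; there is one if $n\ge2$ and there are two if $n=1$. A point of $\Wcal_X$ lies either in the interior $H^\circ$ of one face $H$ or in the \emph{corner}, where an $e$-face meets a $\psi$-face. A function is \emph{flat} if it is smooth and vanishes to infinite order at the boundary.

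Fix a defining function $\rho_H$ for each face. For $k\in\Z^{\Hcal_X}$ put
\[
S^k=\prod_H\rho_H^{-k_H}\,\Cinf(M_X).
\]
Let $\Psi^k=\Psi^k(X)$ be the space of scattering operators with symbols in $S^k$, and let $\Psi(X)=\bigcup_k\Psi^k(X)$. The vectors $\indi_H$, $\indi_e$, $\indi_\psi$ and $\indi$ are the indicator functions of $\{H\}$, of the $e$-faces, of the $\psi$-faces and of all faces. The usual double filtration is $\Psi^{k_e,k_\psi}=\Psi^{k_e\indi_e+k_\psi\indi_\psi}$, and $\Psi(\B^n)=LG(\R^n)$. We write $\Cinf(\Wcal_X)=S^0/S^{-\indi}$ for the restrictions of smooth functions to $\Wcal_X$.

Let $\Scal(X)$ be the space of flat functions on $X$. A scattering density defines $L^2(X)$ and $\Scal'(X)$. An operator from $X$ to $Y$ is \emph{residual} if its kernel is flat on $Y\times X$. It is \emph{tempered} if both it and its adjoint are continuous between the spaces $\Scal$. The product of a tempered and a residual operator, in either order, is residual. The residual operators on $X$ form an ideal $\Rcal(X)$. Those of finite rank form the ideal $\Rcal_0(X)$ spanned by the operators $u\otimes u'=(\,\cdot\,,u')u$ with $u,u'\in\Scal(X)$.

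The following facts are standard; see \cite{Me1,Me2,ES,Sc}.

\begin{prop}\label{calc}\leavevmode
\begin{enumerate}
\item The $\Psi^k$ are Fr\'echet spaces closed under adjoints, and composition $\Psi^k\times\Psi^l\to\Psi^{k+l}$ is continuous. The principal symbol $\sigma_k$ is continuous and multiplicative, and induces $\Psi^k/\Psi^{k-\indi}\cong S^k/S^{k-\indi}$. If $A\in\Psi^k$ and $B\in\Psi^l$ have principal symbols $a$ and $b$, then $\im[A,B]\in\Psi^{k+l-\indi}$ has principal symbol $\{a,b\}$.
\item $\bigcap_k\Psi^k=\Rcal$. Given $A_j\in\Psi^{k-j\indi}$, $j\ge0$, there are $R_j\in\Rcal$ such that $\sum(A_j-R_j)$ converges in $\Psi^k$ to an asymptotic sum of the $A_j$. The set $\WF'(A)\subset\Wcal_X$, off which the full symbol of $A$ is flat, has the usual properties. In particular, microlocal parametrices and partitions of unity exist.
\item An operator $A\in\Psi^0$ is bounded on $L^2$, with essential norm $\sup|\sigma_0(A)|$. The algebra $\Psi^0$ is closed under the holomorphic functional calculus of bounded operators, and $\Psi^{-\indi}$ is contained in a Schatten class. An operator, or a matrix of operators, which is \emph{elliptic} on all of $\Wcal_X$ has a parametrix with remainders in $\Rcal_0$.
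\item For each face $H$ there is $L_H\in\Psi^{-\indi_H}$ with principal symbol $\rho_H$ and with inverse in $\Psi^{\indi_H}$. Every real elliptic element of $S^\indi$ is the principal symbol of a self-adjoint operator with inverse in $\Psi^{-\indi}$. Fix a positive such operator $\Lambda$. Its ordered eigenbasis identifies $\Scal$ with the rapidly decreasing sequences and $\Rcal$ with the rapidly decreasing matrices.
\end{enumerate}
\end{prop}

The order of an invertible element has an algebraic meaning.

\begin{lemma}\label{units}
An invertible element $B$ of $\Psi(X)$ is elliptic of a unique order $\ord B\in\Z^{\Hcal_X}$, and $\ord$ is a group homomorphism.
\end{lemma}
\begin{proof}
Let $k_H$ be the exact order of $B$ at $H$. It is finite because $BB^{-1}=1$, and $B\in\Psi^k$. Let $O\subset H^\circ$ be the non-empty open set where the leading coefficient of $B$ does not vanish. On $O$, the inverse $B^{-1}$ agrees with a microlocal parametrix, so it has order $-k_H$ there.

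In a chart, the coefficient of $\rho_H^{k_H}$ in the full symbol of $B^{-1}$ is a smooth function on $H^\circ$. Its product with the leading coefficient of $B$ equals $1$ on $O$, hence on the closure of $O$. So $O$ is closed in the connected set $H^\circ$, and $O=H^\circ$. It follows that $B^{-1}\in\Psi^{-k}$ and $\sigma_k(B)\sigma_{-k}(B^{-1})=1$ on $\Wcal_X$. The remaining claims follow from the multiplicativity of the symbol.
\end{proof}

We shall also use two classical theorems. Write $\Td_X=\pi^*\Td(TX\otimes\C)$. This rational class has components only in degrees which are divisible by $4$ and at most $n$.

\begin{theo}[Atiyah--Singer, Melrose; see \cite{Me2} and {\cite[Section 2.4]{Ko}}]\label{index}
Up to a sign fixed by orientation conventions, an elliptic square matrix $A$ over $\Psi^0(X)$ has index $\langle\ch(\sigma_0(A))\Td_X,[\Wcal_X]\rangle$, where $\ch$ is the odd Chern character.
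\end{theo}

\begin{theo}[Keldysh; see {\cite[Theorem V.8.1]{GK}}]\label{keldysh}
Let $K_1$ be a self-adjoint operator in a Schatten class and let $K_2$ be compact. If $K_1(1+K_2)$ is injective, then its root vectors span a dense subspace.
\end{theo}

\subsection{Fourier Integral Operators}

Let $\kappa$ be a diffeomorphism from an open subset of $X$ onto an open subset of $\B^n$, and let $\theta$ be a real cut-off compactly supported in its domain. For $t\in\R$ and $\epsilon\in\{0,1\}$ put
\[
Ju=\theta\,\kappa^*\bigl(e^{\im t\jb x}\FT^\epsilon u\bigr),\qquad
J^\dagger v=\FT^{-\epsilon}\bigl(e^{-\im t\jb x}\kappa_*(\theta v)\bigr),
\]
where $\FT$ is the Fourier transform. We call $J$ a \emph{microlocal chart of parity $\epsilon$}. Its domain is the part of $M_X$ over the interior of $\{\theta=1\}$.

The calculus is invariant under changes of coordinates and under conjugation with $\FT$ and $e^{\im t\jb x}$. Hence $A\mapsto JAJ^\dagger$ maps $LG(\R^n)$ to $\Psi(X)$, and $A\mapsto J^\dagger AJ$ is its microlocal inverse on the domain of $J$. On principal symbols these maps are given by a symplectic identification of that domain with an open subset of $\B^n\times\B^n$, which we use as coordinates $(x,\xi)$. For $\epsilon=0$, the parameter $t$ replaces the usual dual variable $\xi$ by $\xi-t\,d\jb x$. A chart of parity $1$ exchanges the two types of faces.

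\begin{defin}\label{fio}
A \emph{regular phase} on an open set $V\subset\B^n\times\B^n$ is a real function $\varphi\in\jb y\jb\xi\,\Cinf(V)$ such that
\[
\jb{\partial_y\varphi}\asymp\jb\xi,\qquad \jb{\partial_\xi\varphi}\asymp\jb y,\qquad |\det\partial_y\partial_\xi\varphi|\gtrsim1 .
\]
For an amplitude $a\in\jb y^{s_e}\jb\xi^{s_\psi}\Cinf_c(V)$ with $s_e,s_\psi\in\C$, set
\[
T_{\varphi,a}v(y)=\int e^{\im\varphi(y,\xi)}a(y,\xi)\,\FT v(\xi)\,d\xi .
\]
A \emph{classical FIO of parity $\epsilon$} from $X$ to $Y$ is the sum of a residual operator and finitely many operators $IT_{\varphi,a}J^\dagger$. Here $I$ is a microlocal chart of parity $\epsilon$ on $Y$ and $J$ is one of parity $0$ on $X$. The FIO is \emph{invertible} if it is a bijection $\Scal(X)\to\Scal(Y)$ whose inverse is also a classical FIO.
\end{defin}

The $T_{\varphi,a}$ are microlocalised operators of Coriasco's type I \cite{Cor}. On $\R^n$, the terms of an FIO of parity $0$ have phases of the split form $f(y,\xi)+g(x,\xi)$ considered in \cite{An,Co}.

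\section{Scattering geometry}\label{sec:geom}

\subsection{The symplectic structure at infinity}

Each open face $H^\circ$ is the base of a symplectic cone $\Sigma_H$. For a $\psi$-face this cone is a component of $T^*X^\circ\setminus0$. For the $e$-face over an end $\Gamma$ it is $T^*(\R^+\times\Gamma)$, with the dilation which in charts scales $x$ and fixes $\xi$. In both cases the symplectic form is exact and homogeneous of degree $1$, and
\begin{equation}\label{tangent}
T\Sigma_H\cong\pi^*(TX\oplus TX).
\end{equation}
The \emph{leading term} at $H$ of a symbol in $S^k$ is a function on $\Sigma_H$, homogeneous of degree $k_H$. Taking leading terms respects products and Poisson brackets.

To include the corner we use the bundle ${}^bTM_X$, whose sections are the vector fields tangent to the faces. In a chart it has the frame $\jb x\partial_{x_j},\jb\xi\partial_{\xi_j}$. With $\varrho_X=\prod_H\rho_H$, the form $\varrho_X\,\omega$ is a positive multiple of the standard symplectic form in this frame. So it is non-degenerate on every fibre, up to the boundary.

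\begin{defin}\label{germ}
Let $m=n$, and let $q\in\Wcal_Y$ and $p\in\Wcal_X$ lie in the same number of faces. A \emph{canonical germ} is a smooth germ $C\colon(M_Y,q)\to(M_X,p)$ with two properties:
\begin{enumerate}
\item the defining functions of the faces through $p$ pull back, one for one, to defining functions of the faces through $q$;
\item the differential $C_*\colon{}^bT_qM_Y\to{}^bT_pM_X$ is symplectic up to a positive factor.
\end{enumerate}
\end{defin}

Suppose that a germ has property (1). Then $C_*$ maps the vectors $\rho\partial_\rho$ at $q$ to the corresponding vectors at $p$. On the quotient by their span it induces the differential along the boundary stratum. So if $C_*$ is invertible, the germ is a local diffeomorphism of manifolds with corners. This applies in particular to canonical germs.

\subsection{Mixed coordinates and phase functions}

\begin{lemma}\label{mixed}
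Let $C$ be a canonical germ. Put $\epsilon=0$ if $C$ preserves the types of the faces, and $\epsilon=1$ otherwise. There are microlocal charts $I$ at $q$, of parity $\epsilon$ and with coordinates $(y,\eta)$, and $J$ at $p$, of parity $0$ and with coordinates $(x,\xi)$, such that
\[
\gamma=(y,\xi\circ C)
\]
is a diffeomorphism from a neighbourhood of $q$ onto an open subset of $\B^n\times\B^n$. Moreover $\jb{x\circ C}\asymp\jb y$ and $\jb{\xi\circ C}\asymp\jb\eta$ near $q$.
\end{lemma}
\begin{proof}
Start with any charts of the given parities, with $t=0$. In these charts $C$ preserves types. This gives the last assertion and shows that $\gamma$ has property (1) of Definition \ref{germ}. Let $\Lcal\subset{}^bT_pM_X=\R^n\times\R^n$ be the image under $C_*$ of the span of the $\jb\eta\partial_{\eta_j}$. This is a Lagrangian subspace. We must modify $J$ so that the kernel of the differential of $\xi$ is transversal to $\Lcal$.

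Write $p=(x_0,\xi_0)$. If $x_0$ is finite, let $\Pi$ be the identity of $\R^n$. If $x_0$ is at infinity in the direction of the unit vector $\hat x$, let $\Pi$ be the orthogonal projection onto $\hat x^\perp$. In the second case $(\hat x,0)=x\cdot\partial_x=C_*(y\cdot\partial_y)$ does not belong to $\Lcal$.

In both cases, therefore, a non-zero vector $(v,t\Pi v)\in\Lcal$ has $\Pi v\ne0$. Two such vectors with $t\neq t'$ satisfy $\Pi v\cdot\Pi v'=0$, because $\Lcal$ is isotropic. So the graph of $t\Pi$ is transversal to $\Lcal$ for all but at most $n$ values of $t$. It remains to realise each of these graphs as the kernel of the differential of a new dual variable $\xi'$.

If $\xi_0$ is finite, then $x_0$ is at infinity and $\jb x\,\partial_x^2\jb x\to\Pi$ at $x_0$. We take $\xi'=\xi-t\jb{\xi_0}\,d\jb x$.

If $\xi_0$ is at infinity in the direction $\hat\xi$, we change the base coordinates to $x'=x+t\,g(x)\hat\xi$, where
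\[
g(x)=\frac{|x-x_0|^2}{2\jb{x_0}}\quad\text{for finite }x_0,\qquad g(x)=|x|-x\cdot\hat x\quad\text{otherwise.}
\]
This is a local diffeomorphism of $\B^n$ at $x_0$, and $\xi=\xi'+t(\hat\xi\cdot\xi')\,dg(x)$. Since $dg\to0$ and $\jb x\,\partial_x^2g\to\Pi$ at $x_0$, the kernel of the differential of $\xi'$ at $p$ is the graph of $t\Pi$.
\end{proof}

In the next lemma $V=[0,\delta)^l\times(-\delta,\delta)^{2n-l}$ with $l\in\{1,2\}$. The coordinates are $(\rho,z)$, and $\varrho=\rho_1\cdots\rho_l$. A \emph{$b$-form} is a combination of the $d\rho_i/\rho_i$ and $dz_j$ with coefficients in $\Cinf(V)$.

\begin{lemma}\label{poincare}
Let $\alpha$ be a complex $1$-form such that $\varrho\alpha$ and $\operatorname{Im}\alpha$ are $b$-forms and $d\alpha$ is flat. Then $\alpha-d\Phi$ is flat for some function
\[
\Phi=\varphi+\sum_ic_i\log\rho_i+\varphi_0,\qquad \varphi\in\varrho^{-1}\Cinf(V;\R),\quad c_i\in\C,\quad\varphi_0\in\Cinf(V).
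\]
If $u$ is a distribution on the interior of $V$ and $du-\im\alpha u$ is flat, then $u-ce^{\im\Phi}$ is flat for a unique $c\in\C$.
\end{lemma}
\begin{proof}
Expand $\alpha\sim\sum_{j\ge-1}\alpha_j$ at $\rho_1=0$, with $\alpha_j$ homogeneous of degree $j$ in $\rho_1$. Each $\alpha_j$ is closed, so Cartan's formula gives $j\alpha_j=d\bigl(\alpha_j(\rho_1\partial_{\rho_1})\bigr)$. The form $\alpha_{-1}$ is real, and hence it is the differential of a real function in $\varrho^{-1}\Cinf$. We subtract it and, if $l=2$, repeat the step at $\rho_2=0$. This gives $\varphi$ such that $\alpha-d\varphi$ is a $b$-form.

By the same formula with $j=0$, the coefficient of $d\rho_i/\rho_i$ in this $b$-form is a constant $c_i$ on $\rho_i=0$. So $\alpha'=\alpha-d\varphi-\sum c_i\,d\rho_i/\rho_i$ is an ordinary smooth form on $V$, with flat differential. Let $\mathsf K$ be the radial homotopy operator of the Poincar\'e lemma, centred at the origin. It preserves flatness, since dilations preserve the faces of $V$. As $\alpha'=d\mathsf K\alpha'+\mathsf Kd\alpha'$, we may take $\varphi_0=\mathsf K\alpha'$.

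Multiplication by $e^{\pm\im\Phi}$ preserves flatness. Put $v=e^{-\im\Phi}u$ and $\zeta=\alpha-d\Phi$, so that $dv-\im\zeta v$ is flat. By elliptic regularity $v$ is smooth in the interior. Solving this linear equation along the segments from a fixed interior point shows that $v$ is smooth up to the boundary. Hence $dv$ is flat, and so is $v-v(0)=\mathsf Kdv$. The constant is unique because $e^{\im\Phi}$ is not flat.
\end{proof}

\section{Homomorphisms}\label{sec:hom}

\subsection{Definitions and first invariants}

From now on $\tau\colon\Psi(X)\to\Psi(Y)$ is a unital homomorphism of complex algebras. No continuity is assumed.

\begin{defin}
We call $\tau$ \emph{order-preserving} if $\tau(\Psi^{k_e,k_\psi}(X))\subset\Psi^{k_e,k_\psi}(Y)$ for all $(k_e,k_\psi)\in\Z^2$. We call it \emph{continuous} if it is continuous from the Fr\'echet space $\Psi^0(X)$ to the bounded operators on $L^2(Y)$.
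\end{defin}

The second notion makes sense by the following lemma.

\begin{lemma}\label{chi}
There are a continuous map $\chi\colon\Wcal_Y\to\Wcal_X$, smooth on each face, and a matrix $N=(N_{H'H})_{H'\in\Hcal_Y,\,H\in\Hcal_X}$ of non-negative integers with no zero row, such that:
\begin{enumerate}
\item $\tau(\Psi^k)\subset\Psi^{Nk}$ for all $k$, and $\tau(L_H)$ is elliptic of order $-N\indi_H$;
\item $\sigma_0(\tau(A))=\sigma_0(A)\circ\chi$ for $A\in\Psi^0$;
\item $\chi(q)\in H$ if and only if $q$ lies in a face $H'$ with $N_{H'H}>0$;
\item $\tau(\Rcal)\subset\Rcal$ and $\WF'(\tau(A))\subset\chi^{-1}(\WF'(A))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\in\Psi^0$ and $z>\|A\|$. Then $z+A$ has invertible roots of every order in $\Psi^0$. By Lemma \ref{units}, $\ord\tau(z+A)$ is divisible by every positive integer, so it vanishes. Thus $\tau(\Psi^0)\subset\Psi^0$. Define $N\indi_H=-\ord\tau(L_H)$, which is non-negative because $L_H\in\Psi^0$. Since $\Psi^k=\prod_HL_H^{-k_H}\cdot\Psi^0$, we obtain (1).

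For $q\in\Wcal_Y$, the map $A\mapsto\sigma_0(\tau(A))(q)$ is a character of $\Psi^0(X)$. By spectral invariance it is bounded by the operator norm. It vanishes on $\Rcal_0$, which is a union of full matrix algebras of size at least two. So it is bounded by the essential norm and extends to a character of the continuous functions on $\Wcal_X$. It is therefore evaluation at a point $\chi(q)$, which proves (2). Pull-back by $\chi$ maps $\Cinf(\Wcal_X)$ to $\Cinf(\Wcal_Y)$, which gives the regularity of $\chi$.

Applying (2) to $L_H$ gives (3). Since every $\chi(q)$ lies in some face, $N$ has no zero row. Hence $N\indi\ge\indi$ and $\tau(\Rcal)\subset\Rcal$. Finally, if $\chi(q)\notin\WF'(A)$, choose $E\in\Psi^0$ elliptic at $\chi(q)$ with $EA\in\Rcal$. Then $\tau(E)$ is elliptic at $q$ and $\tau(E)\tau(A)\in\Rcal$.
\end{proof}

The functional $\Tr\circ\,\tau$ is a trace on $\Rcal_0(X)$, so it equals $r\Tr$ for a constant $r$. We call $r$ the \emph{multiplicity} of $\tau$. For any unit vector $e\in\Scal(X)$ it is the rank of the residual idempotent $\tau(e\otimes e)$, hence a non-negative integer. Every non-zero ideal of $\Psi(X)$ contains $\Rcal_0(X)$. So $\tau$ is injective if and only if $r\ge1$, and $\tau(\Rcal_0)=0$ otherwise.

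\begin{prop}\label{wild}
Suppose that $\tau$ is not injective. Then $\tau(\Rcal)=0$ and $\chi$ is constant. Moreover $\tau$ is not continuous, does not commute with adjoints, and is not surjective.
\end{prop}
\begin{proof}
Regard $R\in\Rcal$ as a rapidly decreasing matrix in the eigenbasis $(e_j)_{j\ge1}$ of $\Lambda$. Let $\Delta\in\Rcal$ be diagonal, with entries $(2^{-j}+\sup_{\max(i,l)\ge j}|R_{il}|)^{1/4}$. Then $R=\Delta R'\Delta$ with $|R'_{il}|\le|R_{il}|^{1/2}$, so $R'\in\Rcal$. The isometries $V_ke_j=e_{2^k(2j-1)}$ are tempered and have orthogonal ranges.

Given any numbers $c_k>0$, choose $R_k\in\Rcal_0$ so close to $R'$ that the series $A=\sum_kc_kV_k(R'-R_k)V_k^*$ converges in $\Rcal$. Then $(\Delta V_k^*)A(V_k\Delta)-c_kR\in\Rcal_0$, and hence
\[
c_k\|\tau(R)\|\le\|\tau(\Delta V_k^*)\|\,\|\tau(V_k\Delta)\|\,\|\tau(A)\|\qquad\text{for all }k.
\]
The first two factors on the right do not depend on the choice of the $c_k$. Letting $c_k$ grow fast enough gives $\tau(R)=0$.

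Suppose that $\chi$ is not constant. Its image is connected, hence infinite, so there are pairwise disjoint open sets $O_1,O_2,\dots$ which meet it. Choose $E_k\in\Psi^0$ with $\WF'(E_k)\subset O_k$, elliptic at a point of the image. Then $\tau(E_k^2\Lambda^{-k})\ne0$. For any $c_k>0$, an asymptotic sum $A\sim\sum c_kE_k\Lambda^{-k}$ satisfies $E_kA-c_kE_k^2\Lambda^{-k}\in\Rcal$. Therefore
\[
c_k\|\tau(E_k^2\Lambda^{-k})\|\le\|\tau(E_k)\|\,\|\tau(A)\|,
\]
which is impossible for rapidly growing $c_k$.

Next put $c_k=\|\tau(\Lambda^{-k})\|^{-1}$. By Proposition \ref{calc}(2) there are $R_k\in\Rcal$ with $c_k\Lambda^{-k}-R_k\to0$ in $\Psi^0$. The images of these operators have norm $1$, so $\tau$ is not continuous. If $\tau$ commuted with adjoints, then for $A\in\Psi^0$ the number $\|\tau(A)\|^2$ would be the spectral radius of $\tau(A^*A)$. This is at most $\|A\|^2$, so $\tau$ would be continuous.

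Finally, suppose that $\tau$ is surjective, and fix $0\ne v\in\Scal(Y)$. For $w\in\Scal(Y)$ write $v\otimes w=\tau(A)$. For large $j$, the operator $1-zA\Lambda^{-j}$ is invertible modulo $\Rcal$ for every $z\in\C$. So $1-z(v\otimes w)\tau(\Lambda)^{-j}$ is invertible for every $z$, which means that $(\tau(\Lambda)^{-j}v,w)=0$. Thus $\Scal(Y)$ is a countable union of closed hyperplanes, contrary to Baire's theorem.
\end{proof}

For injective homomorphisms the multiplicity has topological consequences. Let $o_X$ be the generator of $H^{2n-1}(\Wcal_X;\Z)$ given by the orientation.

\begin{lemma}\label{degree}
We have
\begin{equation}\label{r}
r=\bigl|\langle\chi^*o_X\cdot\Td_Y,[\Wcal_Y]\rangle\bigr| .
\end{equation}
If $\tau$ is injective, then $\chi$ is surjective, $n\le m\le2n$, the difference $m-n$ is even, and $b(X)\le b(Y)$. If in addition $b(X)=b(Y)$, then every row and every column of $N$ has exactly one non-zero entry.
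\end{lemma}
\begin{proof}
Compose a map $\Wcal_X\to\mathbb S^{2n-1}$ of degree one with the Bott generator of $\pi_{2n-1}(GL_n(\C))$. After smoothing, this is the symbol of an elliptic matrix $A$ over $\Psi^0(X)$ with $\ch\sigma_0(A)=\pm o_X$. By Theorem \ref{index}, $\ind A=\pm1$. If $B$ is a parametrix with remainders in $\Rcal_0$, then
\[
\ind\tau(A)=\Tr\tau(1-BA)-\Tr\tau(1-AB)=r\ind A .
\]
The symbol of $\tau(A)$ is $\sigma_0(A)\circ\chi$, so Theorem \ref{index} on $Y$ gives \eqref{r}.

Let $r\ge1$. Then $\chi^*o_X\ne0$, so $\chi$ is surjective. Also $\Td_Y$ has a non-zero component of degree $2(m-n)$, which gives the claims on dimensions. In particular $m=1$ if and only if $n=1$, so $X$ and $Y$ have equally many $\psi$-faces.

For each $H\in\Hcal_X$ choose a face $H'$ which meets $\chi^{-1}(H^\circ)$. By Lemma \ref{chi}(3), the only non-zero entry in the row $H'$ is $N_{H'H}$. So $H\mapsto H'$ is injective, and $b(X)\le b(Y)$. In the case of equality this map is bijective.
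\end{proof}

\subsection{The action on principal symbols}

In this subsection and the next, up to Theorem \ref{main}, we assume that
\begin{equation}\label{hyp}
\tau\text{ is order-preserving,}\quad\text{or}\quad\tau\text{ is injective and }b(Y)\le b(X).
\end{equation}

In both cases, each row $H'$ of $N$ has exactly one non-zero entry, in a column which we call $h(H')$, and distinct faces which meet have different images under $h$. In the second case this follows from Lemma \ref{degree}. In the first, apply $\tau$ to the product of the $L_H$ over the faces of one type and to its inverse. This gives $N\indi_e=\indi_e$ and $N\indi_\psi=\indi_\psi$, so $h$ preserves types and the non-zero entries of $N$ equal $1$.

By Lemma \ref{chi}(3), $\chi$ maps $H'^\circ$ into $h(H')^\circ$ and the corner into the corner. Faces which meet have opposite types, and $\Wcal_Y$ is connected. So $h$ either preserves the type of every face or changes the type of every face. We put $\epsilon=0$ or $\epsilon=1$ accordingly.

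\begin{lemma}\label{poisson}
The homomorphism $\tau$ is injective, $m=n$, and $N\indi=\indi$. For each $H$, the principal symbol of $\tau(L_H)$ is represented by
\[
\ell_H=c_H\prod_{h(H')=H}\rho_{H'},\qquad 0<c_H\in\Cinf(M_Y).
\]
\end{lemma}
\begin{proof}
Fix $H'$, and put $H=h(H')$ and $d=N_{H'H}$. Let $\lambda$ be the leading term of $L_H^{-1}$ at $H$, and $\mu$ that of $\tau(L_H^{-1})$ at $H'$. Then $\mu$ is homogeneous of degree $d$ and nowhere zero, but so far complex-valued.

For $f,g\in\Cinf(\Wcal_X)$ write $f'=f\circ\chi$ and $g'=g\circ\chi$, and choose $A_f,A_g\in\Psi^0$ with symbols $f,g$. The operators $\im[L_H^{-1},A_f]$ and $\im L_H^{-1}[A_f,A_g]$ lie in $\Psi^0$, and so do their images. On the other hand, the terms of order $d-1$ of these images at $H'$ are $\{\mu,f'\}$ and $\mu\{f',g'\}$. Hence, on $\Sigma_{H'}$,
\begin{align}
\{\mu,f'\}&=\{\lambda,f\}\circ\chi,&\mu\{f',g'\}&=(\lambda\{f,g\})\circ\chi&&\text{if }d=1,\label{d1}\\
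\{\mu,f'\}&=0,&\{f',g'\}&=0&&\text{if }d\ge2.\label{d2}
\end{align}
Given $p\in H^\circ$, we let $f_1,\dots,f_{2n-1}$ be real functions which are coordinates at $p$. Then $\lambda,f_1,\dots,f_{2n-1}$ are coordinates on $\Sigma_H$ above $p$, so their matrix of Poisson brackets is invertible. The fibre $Z=\chi^{-1}(p)\cap H'$ is a compact subset of $H'^\circ$. We identify it with its lift to $\{|\mu|=1\}\subset\Sigma_{H'}$.

\emph{Injectivity.} If $\tau$ is order-preserving, then $d=1$, and \eqref{d1} shows that $\chi$ is not constant. By Proposition \ref{wild}, $\tau$ is injective. So Lemma \ref{degree} applies in both cases of \eqref{hyp}.

\emph{The entry $d$ equals $1$.} Only the second case of \eqref{hyp} needs proof, and there $h$ is bijective. Suppose that $d\ge2$, and let $p$ be a regular value of $\chi|_{H'^\circ}$. Then $Z=\chi^{-1}(p)$ is a non-empty closed manifold of dimension $2(m-n)$. It is Poincar\'e dual to $\chi^*o_X$, so $r=|\int_Z\Td_Y|$.

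Along $Z$, the forms $d\mu,df_1',\dots,df_{2n-1}'$ are linearly independent over $\C$, since the radial vector field annihilates the $f_j'$ but not $\mu$. By \eqref{d2} they span a trivial isotropic subbundle $\Lcal$ of $T^*\Sigma_{H'}\otimes\C$, of rank $2n$. Since $m\le2n$, we must have $m=2n$, and $\Lcal$ is Lagrangian. Thus $T^*\Sigma_{H'}\otimes\C|_Z\cong\Lcal\oplus\Lcal^*$ is trivial. By \eqref{tangent}, $\Td_Y^2=1$ on $Z$, and hence $\Td_Y=1$ on $Z$. As $\dim Z>0$, this gives $r=0$, a contradiction.

\emph{The dimensions agree and $\mu$ is real.} Let $p\in\chi(H'^\circ)$, and suppose first that $n\ge2$. Then some $\{f_i,f_j\}$ is non-zero above $p$, so by \eqref{d1} the function $\mu$ is real on $Z$. Since $p$ is arbitrary, $\mu$ is real everywhere. Now $Z$ is locally a level set of the real functions $\mu,f_1',\dots,f_{2n-1}'$, whose matrix of brackets is invertible by \eqref{d1}. So $Z$ is a closed symplectic submanifold of $\Sigma_{H'}$, of dimension $2(m-n)$. The symplectic form is exact, and Stokes' theorem gives $m=n$.

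If $n=1$, then $m=1$ by Lemma \ref{degree}. Write $\mu=\mu_0|\mu|$. Functions of degree zero on a two-dimensional cone Poisson commute, so \eqref{d1} reads $\mu_0\{|\mu|,f_1'\}=\{\lambda,f_1\}\circ\chi$. The right-hand side is real and non-zero on $Z$, so $\mu_0$ is real.

\emph{Positivity.} By ellipticity, the symbol of $\tau(L_H)$ has the stated form with a coefficient $c_H$ which is nowhere zero on $\Wcal_Y$. We have just shown that $c_H$ is real on the faces in $h^{-1}(H)$. It is positive on the other open faces, by Lemma \ref{chi}(2). So it has constant sign on $\Wcal_Y$, and since $\chi$ is surjective this sign is positive if $X$ has more than one face.

Suppose that $X$ has one face and $c_H<0$. Then $\tau(\Lambda)\in\Psi^\indi$ has negative principal symbol, so its real part is bounded above by G\aa rding's inequality. But $\Lambda e=\nu e$ implies $\tau(\Lambda)\tau(e\otimes e)=\nu\,\tau(e\otimes e)$. Hence $\tau(\Lambda)$ has arbitrarily large positive eigenvalues, a contradiction.
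\end{proof}

\begin{lemma}\label{cover}
Near each $q\in\Wcal_Y$ the map $\chi$ is the restriction of a canonical germ $C$. If $A\in\Psi^k(X)$ has principal symbol $a$, then $\tau(A)\in\Psi^{Nk}(Y)$ has principal symbol $a\circ C$ near $q$. Moreover $\chi$ is a covering with $r$ sheets.
\end{lemma}
\begin{proof}
Let $H_i$ be the faces through $p=\chi(q)$. Complete the $\rho_{H_i}$ to coordinates at $p$ with real functions $z_j\in\Cinf(M_X)$. Define $C$ by requiring that $\rho_{H_i}\circ C=\ell_{H_i}$ and that $z_j\circ C$ be a real smooth extension of $z_j\circ\chi$. Then $C$ extends $\chi$ and has property (1) of Definition \ref{germ}. The claim on symbols holds for $A\in\Psi^0$ and for $A=L_H^{\pm1}$, so it holds in general.

Apply this claim to commutators, using $N\indi=\indi$. For $f$ and $g$ among the functions $\log\rho_{H_i}$ and $z_j$ we obtain
\[
\bigl(\varrho_Y^{-1}\{f\circ C,g\circ C\}\bigr)(q)=c\,\bigl(\varrho_X^{-1}\{f,g\}\bigr)(p),\qquad c=\frac{\varrho_X\circ C}{\varrho_Y}(q)>0 .
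\]
The differentials of these functions form a basis of ${}^bT_p^*M_X$, so $C$ is canonical. It follows that $\chi$ is a local homeomorphism between closed connected oriented manifolds. It is therefore a covering with $|\deg\chi|$ sheets, and this number is $r$ by \eqref{r}.
\end{proof}

\subsection{Lifting to the operator algebra}

We first show that the representation $\tau$ is a sum of $r$ copies of the standard one.

\begin{lemma}\label{inter}
Each map $\tau\colon\Psi^k(X)\to\Psi^{Nk}(Y)$ is continuous. There are tempered operators $F_1,\dots,F_r$ from $X$ to $Y$ and $G_1,\dots,G_r$ from $Y$ to $X$ such that
\[
\tau(A)F_i=F_iA\quad(A\in\Psi(X)),\qquad G_iF_j=\delta_{ij},\qquad\sum_iF_iG_i=1 .
\]
\end{lemma}
\begin{proof}
The operator $P=\tau(\Lambda)\in\Psi^\indi(Y)$ is invertible and has real principal symbol. Let $Q$ be an invertible self-adjoint operator with the same principal symbol. Then $P^{-1}=Q^{-1}(1+K)$ with $K\in\Psi^{-\indi}$. By Theorem \ref{keldysh} the root vectors of $P$ span a dense subspace of $L^2(Y)$, and the same is true for $P^*$.

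For $z\in\C$ let $\Pi_z\in\Rcal_0$ be the orthogonal projection onto $\ker(\Lambda-z)$. For $j\ge1$ we have the identity
\[
1-\Pi_z=(\Lambda-z+\Pi_z)^{-j}(\Lambda-z)^j
\]
in $\Psi(X)$, with commuting factors. Applying $\tau$, we see that every root vector of $P$ lies in the range of some $\tau(\Pi_z)$, and every root vector of $P^*$ lies in the range of some $\tau(\Pi_z)^*$. Therefore
\begin{equation}\label{dense}
\tau(\Rcal_0)L^2\quad\text{and}\quad\tau(\Rcal_0)^*L^2\quad\text{span dense subspaces of }L^2(Y).
\end{equation}

Suppose that $A_j\to0$ in $\Psi^k$ and $\tau(A_j)\to B$ in $\Psi^{Nk}$. For $R,R'\in\Rcal_0$, the operators $RA_jR'$ tend to zero in a finite-dimensional space, so $\tau(R)B\tau(R')=0$. By \eqref{dense}, $B=0$. The closed graph theorem now gives continuity.

Fix a unit vector $e\in\Scal(X)$ and write $\tau(e\otimes e)=\sum_{i=1}^rv_i\otimes w_i$, with $(v_j,w_i)=\delta_{ij}$. Define continuous linear maps $\Scal(X)\to\Scal(Y)$ by
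\[
F_iu=\tau(u\otimes e)v_i,\qquad G_i^*u=\tau(e\otimes u)^*w_i .
\]
Then $\tau(A)F_i=F_iA$ and $G_i\tau(A)=AG_i$. By duality, $G_i$ maps $L^2$ continuously into $\Lambda^lL^2$ for some $l$. Since $G_i=\Lambda^{-j}G_iP^j$ for all $j$, it is continuous from $\Scal(Y)$ to $\Scal(X)$. The same argument applies to $F_i^*$, so all these operators are tempered.

The identity $(e\otimes u')(u\otimes e)=(u,u')\,e\otimes e$ gives $G_iF_j=\delta_{ij}$. The identity $u\otimes u'=(u\otimes e)(e\otimes e)(e\otimes u')$ gives
\[
\tau(R)=\sum_iF_iRG_i=\tau(R)\sum_iF_iG_i\qquad(R\in\Rcal_0).
\]
By \eqref{dense}, $\sum_iF_iG_i=1$.
\end{proof}

Let $\mathcal E$ be the span of the $F_i$, a space of dimension $r$. For an open set $U\subset M_Y$, let $\Psi_U$ consist of the operators $B\in\Psi(Y)$ with $\WF'(B)\subset U$. We write $\equiv$ for equality modulo residual operators, or modulo Schwartz functions in the case of kernels. The next proposition says that, microlocally, all elements of $\mathcal E$ are multiples of a single FIO.

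\begin{prop}\label{local}
Every $q\in\Wcal_Y$ has a neighbourhood $U_q$ in $M_Y$ for which there is a linear form $c_q$ on $\mathcal E$ such that, for $F\in\mathcal E$ and $B\in\Psi_{U_q}$:
\begin{enumerate}
\item $BF$ is a classical FIO of parity $\epsilon$;
\item $BF$ is residual if and only if $c_q(F)=0$ or $B$ is residual.
\end{enumerate}
\end{prop}
\begin{proof}
Take $C$ from Lemma \ref{cover} and $I,J,\gamma$ from Lemma \ref{mixed}. Choose a small neighbourhood $U$ of $q$ which meets only the faces through $q$. We require that $\overline U$ and $C(\overline U)$ lie in the domains of the charts, and that $\gamma$ be a diffeomorphism near $\overline U$. Orders of operators in $\Psi_U$ are written as pairs, with respect to the chart $I$.

Fix $F\in\mathcal E$. For $B\in\Psi_U$ put $K(B)=I^\dagger BFJ$, and let $u(B)\in\Scal'(\R^n_y\times\R^n_\xi)$ be the kernel of $K(B)\FT^{-1}$. For $A_1,A_2\in LG(\R^n)$ we have
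\begin{equation}\label{transfer}
BF\equiv IK(B)J^\dagger,\qquad K\bigl(IA_1I^\dagger\,B\,\tau(JA_2J^\dagger)\bigr)\equiv A_1K(B)A_2 .
\end{equation}
Indeed, let $E_X\in\Psi^0(X)$ be microsupported in the domain of $J$ and microlocally equal to $1$ near $C(\overline U)$. By Lemma \ref{chi}(4), $BF\equiv B\tau(E_X)F=BFE_X$. Thus $BF$ is microlocalised on both sides where the cut-offs of the charts have no effect, and \eqref{transfer} follows from $\tau(A)F=FA$.

\emph{Step 1: multiplication of the kernel by symbols.} The space $S^k$ on $\B^n\times\B^n$ is the completed projective tensor product of $\jb y^{k_e}\Cinf(\B^n)$ and $\jb\xi^{k_\psi}\Cinf(\B^n)$. By Lemma \ref{inter}, the formula
\[
\Theta_B(f\otimes g)=IfI^\dagger\,B\,\tau\bigl(Jg(D)J^\dagger\bigr)
\]
therefore extends continuously to all symbols $a(y,\xi)\in S^k$. The map $\Theta_B$ does not depend on $F$. If $B\in\Psi_U$ has order $l$, it has the following properties:
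\begin{itemize}
\item[(i)] $\Theta_B(a)$ has order $k+l$ and principal symbol $(a\circ\gamma)\,\sigma_l(B)$;
\item[(ii)] $\WF'(\Theta_B(a))\subset\WF'(B)$, and $q'\notin\WF'(\Theta_B(a))$ if $a$ is flat near $\gamma(q')$;
\item[(iii)] $u(\Theta_B(a))\equiv a\,u(B)$.
\end{itemize}

Property (i) and the first part of (ii) hold for products $f\otimes g$, by Lemma \ref{cover}, and pass to limits. In particular $\Theta_B(a)$ is residual for Schwartz $a$. For the rest of (ii) we may thus assume that $a$ vanishes near $\gamma(q')$. Then $a$ is a limit of sums of products $f\otimes g$ in which $f$ or $g$ vanishes on a fixed neighbourhood of the corresponding component of $\gamma(q')$. For such products the claim follows from Lemma \ref{chi}(4), on a fixed neighbourhood of $q'$.

Property (iii) holds for products by \eqref{transfer}. The difference of its two sides is a bilinear map of $(f,g)$ into $\Scal(\R^{2n})$ which is continuous into $\Scal'(\R^{2n})$. By the closed graph theorem it is separately, hence jointly, continuous into $\Scal(\R^{2n})$. So (iii) extends to the completed tensor product.

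\emph{Step 2: division.} Choose $E\in\Psi_U$ of order zero, microlocally equal to $1$ on a neighbourhood $U_0\subset U$ of $q$. Let $U_1\subset U_0$ be open and let $B\in\Psi_{U_1}$ have order $k$. We claim that
\begin{equation}\label{divide}
B\equiv\Theta_E(b)\quad\text{for some }b\in S^k\text{ compactly supported in }\gamma(U_1).
\end{equation}
To see this, transport the full symbol of $B$ by $\gamma$ and multiply it by a cut-off in $\Cinf_c(\gamma(U_1))$ equal to $1$ near $\gamma(\WF'(B))$. Call the result $b_0$. By (i) and (ii), $B-\Theta_E(b_0)$ has order $k-\indi$ and is microsupported in $\WF'(B)$. We iterate with the same cut-off and sum asymptotically.

Repeated use of (i) also shows that a symbol $b$ compactly supported in $\gamma(U_0)$ is a Schwartz function whenever $\Theta_E(b)$ is residual.

\emph{Step 3: a system of first order.} Put
\[
u=u(E),\qquad B_j=ID_{y_j}I^\dagger E,\qquad B_j'=E\,\tau(Jx_jJ^\dagger).
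\]
By \eqref{transfer}, $u(B_j)\equiv D_{y_j}u$ and $u(B_j')\equiv D_{\xi_j}u$. Let $V$ be a coordinate box centred at $\gamma(q)$, as in Lemma \ref{poincare}, and let $\beta\in\Cinf_c(\gamma(U_0))$ equal $1$ on $V$.

Applying \eqref{divide} to $\Theta_{B_j}(\beta)$ and $\Theta_{B_j'}(\beta)$ gives symbols $a_j\in S^{0,1}$ and $a_j'\in S^{1,0}$, which do not depend on $F$. By (iii),
\[
\beta D_{y_j}u\equiv a_ju,\qquad\beta D_{\xi_j}u\equiv a_j'u .
\]
By (i), on $V$ we have
\begin{equation}\label{lead}
a_j-\eta_j\circ\gamma^{-1}\in S^{-1,0},\qquad a_j'-x_j\circ C\circ\gamma^{-1}\in S^{0,-1}.
\end{equation}
Put $\alpha=\sum_j(a_j\,dy_j+a_j'\,d\xi_j)$. Then $du-\im\alpha u$ is flat on $V$. By \eqref{lead}, $\varrho\alpha$ and $\operatorname{Im}\alpha$ are $b$-forms.

Differentiating once more shows that $u\,d\alpha$ is flat on $V$. Let $b$ be a coefficient of $d\alpha$, multiplied by a cut-off in $\Cinf_c(V)$. Then $bu\equiv0$, so $\Theta_E(b)F$ is residual by (iii) and \eqref{transfer}. This holds for every $F\in\mathcal E$, and hence $\Theta_E(b)=\sum_i\Theta_E(b)F_iG_i$ is residual. By Step 2, $b$ is a Schwartz function. So $d\alpha$ is flat on $V$.

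\emph{Step 4: integration.} Lemma \ref{poincare} provides a function $\Phi=\varphi+\sum c_i\log\rho_i+\varphi_0$, independent of $F$, and a constant $c_q(F)$, linear in $F$, such that $u-c_q(F)e^{\im\Phi}$ is flat on $V$.

Since $d\varphi-\alpha$ is a $b$-form, \eqref{lead} remains true with $\partial_{y_j}\varphi$ and $\partial_{\xi_j}\varphi$ in place of $a_j$ and $a_j'$. Together with Lemma \ref{mixed}, this gives the first two conditions on a regular phase near $\gamma(q)$. It also shows that $\partial_y\partial_\xi\varphi$ and $\partial_\xi(\eta\circ\gamma^{-1})$ agree at $\gamma(q)$. The latter matrix is invertible, because $\gamma^{-1}\colon(y,\xi)\mapsto(y,\eta)$ induces an isomorphism of $b$-tangent spaces. So $\varphi$ is a regular phase after shrinking $V$.

Put $U_q=\gamma^{-1}(V)$. For $B\in\Psi_{U_q}$ take $b$ as in \eqref{divide}. Then $u(B)\equiv c_q(F)\,b\,e^{\im\Phi}$, so that
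\[
BF\equiv c_q(F)\,IT_{\varphi,a}J^\dagger,\qquad a=b\,e^{\im\varphi_0}\prod_i\rho_i^{\,\im c_i}.
\]
This proves (1). Moreover $BF$ is residual if and only if $c_q(F)\,b$ is a Schwartz function, which by Step 2 is (2).
\end{proof}

We can now prove the main result.

\begin{theo}[Rigidity of homomorphisms]\label{main}
Let $X$ and $Y$ be compact connected manifolds of positive dimension, with possibly empty boundary, neither of them a circle. Let $\tau\colon\Psi(X)\to\Psi(Y)$ be a unital algebra homomorphism. Assume one of the following:
\begin{itemize}
\item[(a)] $\tau$ is order-preserving;
\item[(b)] $b(Y)\le b(X)$, and $\tau$ is injective, or continuous, or commutes with adjoints;
\item[(c)] $\tau$ is surjective.
\end{itemize}
Then $\dim X=\dim Y$, the homomorphism $\tau$ is bijective, and there is an invertible classical FIO $F$, unique up to a scalar, such that
\[
\tau(A)=FAF^{-1}\qquad\text{for all }A\in\Psi(X).
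\]
Either $F$ has parity $0$ and $\tau(\Psi^{k_e,k_\psi})=\Psi^{k_e,k_\psi}$ for all orders, or $F$ has parity $1$ and $\tau(\Psi^{k_e,k_\psi})=\Psi^{k_\psi,k_e}$ for all orders. In case (a) the first alternative holds.
\end{theo}
\begin{proof}
In cases (a) and (b), assumption \eqref{hyp} holds, in view of Proposition \ref{wild}. We first show that $r=1$. For $F\in\mathcal E$, let $O_F$ be the set of $q\in\Wcal_Y$ such that $BF$ is residual for some $B$ elliptic at $q$. By Proposition \ref{local}(2), the set $U_q\cap\Wcal_Y$ is contained in $O_F$ if $c_q(F)=0$ and is disjoint from $O_F$ otherwise. So $O_F$ is open and closed.

If $r\ge2$, fix $q$ and choose $F=\sum t_iF_i\ne0$ with $c_q(F)=0$. Then $O_F=\Wcal_Y$ by connectedness, and a microlocal partition of unity shows that $F$ is residual. This is impossible, since $G_iF$ is $t_i$ times the identity.

Thus $r=1$. By Lemma \ref{inter}, $F=F_1$ has the tempered inverse $G_1$, and $\tau(A)=FAF^{-1}$. Since only scalars commute with $\Rcal_0$, the operator $F$ is unique up to a scalar. By Proposition \ref{local}(1) and a partition of unity, $F$ is a classical FIO of parity $\epsilon$.

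By Lemma \ref{cover}, $\chi$ is now bijective and is locally the restriction of a diffeomorphism. Hence $N$ is a permutation matrix, and $\tau$ induces bijections
\[
\Psi^k/\Psi^{k-\indi}\longrightarrow\Psi^{Nk}/\Psi^{Nk-\indi}.
\]
By asymptotic summation, $\Psi^{Nk}(Y)=\tau(\Psi^k(X))+\Rcal(Y)$. Also $\Rcal(Y)=F\Rcal(X)F^{-1}=\tau(\Rcal(X))$. Therefore $\tau(\Psi^k)=\Psi^{Nk}$ for all $k$. This proves surjectivity and the statement on the filtrations. Since $b(X)=b(Y)$, case (b) applies to $\tau^{-1}$ and shows that $F^{-1}$ is a classical FIO.

In case (c), $\tau$ is injective by Proposition \ref{wild}. Lemma \ref{degree}, applied to $\tau^{-1}$, gives $b(Y)\le b(X)$, and we are in case (b).
\end{proof}

\begin{cor}
Let $\tau\colon LG(\R^n)\to LG(\R^m)$ be a unital homomorphism which is injective, or surjective, or continuous, or order-preserving. Then $m=n$, and $\tau$ is conjugation with $F$ or with $\FT F$, where $F$ is an invertible classical FIO of parity $0$.
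\end{cor}
\begin{proof}
By Proposition \ref{wild} and Lemma \ref{poisson}, $\tau$ is injective in every case. By Lemma \ref{degree}, $m=1$ if and only if $n=1$, so $b(\B^m)=b(\B^n)$ and Theorem \ref{main} applies. If $\tau$ exchanges the filtrations, apply the theorem to the order-preserving map $A\mapsto\FT^{-1}\tau(A)\FT$.
\end{proof}

\begin{cor}\label{dichotomy}
A unital endomorphism $\tau$ of $\Psi(X)$ satisfies exactly one of the following.
\begin{enumerate}
\item It is an automorphism, given by conjugation with an invertible classical FIO.
\item It is discontinuous, it annihilates $\Rcal(X)$, and there is $p\in\Wcal_X$ such that $\tau(A)-\sigma_0(A)(p)\in\Psi^{-1,-1}(X)$ for all $A\in\Psi^{0,0}(X)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{main} if $\tau$ is injective and Proposition \ref{wild} if it is not.
\end{proof}

\begin{rem}
Unitality cannot be dropped. On the real line there are scalar elliptic operators of index $-1$, and hence $V,W\in\Psi^0(\B^1)$ with $WV=1\neq VW$. The map $A\mapsto VAW$ is then an injective order-preserving homomorphism which is not surjective.

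The theorem also fails for the formal symbol algebra $\Psi(X)/\Rcal(X)$. On the two-dimensional torus, lifting full symbols along a non-trivial self-covering gives an injective, unital, order-preserving endomorphism which is not surjective. So the equality $r=1$ cannot be obtained from the symbol calculus alone.
\end{rem}

\begin{rem}
Two questions remain open. We do not know whether alternative (2) of Corollary \ref{dichotomy} ever occurs. A homomorphism of that kind would embed the formal power series in $\Lambda^{-1}$ into a Banach algebra. This alone is no contradiction, by a theorem of Allan \cite{Al}. We also do not know whether a unital embedding $\Psi(X)\to\Psi(Y)$ can exist when $Y$ has strictly more ends than $X$.
\end{rem}

\end{document}
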